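\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Beyond the Coherence Fraction: Optimal Quantum-Walk Search from an Arbitrary Initial State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which property of its initial state allows a quantum walk to find a marked vertex? For the Shenvi--Kempe--Whaley search on the hypercube with $N=2^n$ vertices, the answer was recently reported to be the coherence fraction. We show that this law omits a second, equally effective state, and we prove the corrected law for all states and all times, with an error $O(n/N)$ of optimal order. We then optimize over the algorithm. For translation-invariant walks with arbitrary coins and intermediate checks, we determine the best success probability for every initial state and coin dimension, up to a factor of 46 in the number of oracle calls. With $\Theta(\sqrt N)$ calls and a bounded coin it is, up to a constant, the root mean square of the state's translation correlators. The coherence fraction is only their mean. The optimum is attained by running many amplitude amplifications on one oracle at once. For states spread evenly over many Fourier modes, we also find the asymptotically exact success curve.
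\end{abstract}

\maketitle

\noindent\textbf{Keywords:} quantum random-walk search, coherence fraction, monitored quantum walk, query complexity

\medskip
\noindent\textbf{Introduction --}
Unstructured search is a basic example of a provable quantum speedup. Grover's algorithm finds one item among $N$ with about $\frac\pi4\sqrt N$ oracle calls~\cite{Grover}, and no algorithm does better~\cite{BBBV,Zalka}. The algorithm presupposes a well-prepared register. When the register is noisy, or is inherited from an earlier computation, one would like to know how much of the speedup survives.

For Grover's iteration this has been studied for pure and mixed inputs~\cite{BBBGL,Bose,BK,SSB}. The success probability is set by the coherence fraction~\cite{Yao,ZhouGrover}, and optimizing it over local unitaries defines the Groverian entanglement~\cite{BNO}. Sacchi and Macchiavello recently found the best unitary preprocessing of a mixed register for any fixed algorithm~\cite{SM}. In all these results the search routine itself is prescribed. At the other extreme, one clean qubit and a maximally mixed register do not give Grover's speedup~\cite{KL,SB}.

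Quantum walks provide a richer family of routines. The first walk-based search, due to Shenvi, Kempe and Whaley (SKW), runs on the hypercube~\cite{SKW}. Poto\v{c}ek \emph{et al.} improved it by separating the even and odd vertices~\cite{Potocek}, and Hein and Tanner found further resonances by tuning the marking coin~\cite{HT}. A walk can also be monitored at the target, and its detection probability then depends strongly on the initial state~\cite{KB,Thiel}.

The work closest to ours is that of Zhou \emph{et al.}~\cite{Zhou}. They consider the SKW walk with an arbitrary initial state and three kinds of preprocessing. They state that the success probability is $f_c/2$, $(1-E_g^2)/2$ and $(1-C_f^2)/2$, respectively, up to $O(1/\sqrt N)$. Here $f_c$ is the coherence fraction, $E_g$ the Groverian entanglement and $C_f$ the fidelity-based coherence.

In this work we prove three theorems. Theorem~\ref{t1} gives the dependence of the SKW search on its initial state with error $O(n/N)$. It shows that all three formulas above need a correction that can be of order one. Theorem~\ref{t2} goes from this single walk to all translation-invariant walks, with a limit on their success probability and an algorithm that meets it. Theorem~\ref{t3} gives the exact leading constants for states with a flat Fourier profile.

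\medskip
\noindent\textbf{Quantum random-walk search algorithm --}
The vertices are the strings $x\in\{0,1\}^n$, with $n\ge2$ and $N=2^n$. One vertex $w$ is marked. The coin has basis $\ket d$, $d=1,\dots,n$, and uniform state $\ket{S^c}$. The shift is $\mathcal S\ket{d,x}=\ket{d,x\oplus e_d}$. The SKW walk applies the coin $\mathcal G=2\proj{S^c}-I$ at unmarked vertices and $-I$ at $w$, so one step is
\begin{equation}\label{Vw}
V_w=V\bigl(I-2\proj{\Gamma_w}\bigr),\qquad V=\mathcal S(\mathcal G\otimes I),
\end{equation}
with $\ket{\Gamma_w}=\ket{S^c}\ket w$. Let $p_t$ be the probability of finding the walker at $w$ after $t$ steps from $\ket{S^c}\ket\eta$, where $\ket\eta=\ket+^{\otimes n}$. For a suitable $\tau\simeq\frac\pi2\sqrt{N/2}$ one has $p_\tau=\frac12-O(1/n)$~\cite{SKW}. As in Ref.~\cite{Zhou}, success probabilities are averaged over a uniformly random $w$.

The Fourier modes $\ket{\chi_k}=H^{\otimes n}\ket k$ are all maximally coherent. We call the distribution
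\begin{equation}
f_k=\bra{\chi_k}\rho\ket{\chi_k},\qquad k\in\{0,1\}^n,
\end{equation}
the \emph{coherence profile} of a node state $\rho$. Its entry at $k=0^n$ is the coherence fraction $f_c$. Its entry at $k=1^n$, denoted $\bar f_c$, is the overlap with $\ket{\bar\eta}=\ket-^{\otimes n}$. Let $X^y$ be the translation $\ket x\mapsto\ket{x\oplus y}$ and $\langle X^y\rangle=\Tr\rho X^y$. Fourier inversion and Parseval's identity give
\begin{equation}\label{rms}
f_c=\frac1N\sum_y\langle X^y\rangle,\qquad
\|f\|_2=\Bigl(\frac1N\sum_y\langle X^y\rangle^2\Bigr)^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Modified quantum random-walk search algorithms --}
We first change the initial state only, and then the walk as well. All proofs are in the Supplementary Material.

\textit{Two coherence fractions in the SKW algorithm.}
Let $P_t(\varrho)$ be the success probability after $t$ steps from a joint state $\varrho$ of coin and nodes. Put $\mathcal P=\proj{S^c}\otimes(\proj\eta+\proj{\bar\eta})$.

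\begin{theorem}\label{t1}
There is an absolute constant $C$ such that, for all $n$, $t$ and $\varrho$,
\begin{equation}
\bigl|P_t(\varrho)-p_t\Tr(\varrho\mathcal P)\bigr|\le Cn/N .
\end{equation}
The order $n/N$ cannot be lowered. In particular, for $\varrho=\proj{S^c}\otimes\rho$,
\begin{equation}\label{law}
P_t=p_t\,(f_c+\bar f_c)+O(n/N).
\end{equation}
\end{theorem}

The state $\ket{\bar\eta}$ has $f_c=0$, yet it succeeds with probability $p_\tau\to\frac12$. This contradicts Theorem~1 of Ref.~\cite{Zhou}. The derivation there replaces the final state by $\ket{\Gamma_w}/\sqrt2$, which discards half of its squared norm. The stated law is correct to leading order when $\bar f_c$ is negligible. Theorem~\ref{t1} also shows that waiting does not help: outside a two-dimensional subspace, the success probability stays $O(n/N)$ forever.

The SKW-2 algorithm of Ref.~\cite{Zhou} first applies the best product of one-qubit unitaries. SKW-3 applies the best product of Pauli gates, followed by $H^{\otimes n}$. Inserting the preprocessed state in Eq.~\eqref{law} gives the following.

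\begin{corollary}\label{c1}
Up to $O(n/N)$, the success probabilities of SKW-2 and SKW-3 are
\begin{align}
P_{2}&=p_\tau\max_{u}\bigl(\bra u\rho\ket u+\bra{u^\perp}\rho\ket{u^\perp}\bigr),\\
P_{3}&=p_\tau\max_{x}\bigl(\rho_{xx}+\rho_{\bar x\bar x}\bigr).
\end{align}
Here $\ket u=\bigotimes_j\ket{u_j}$ is a product state, $\ket{u^\perp}=\bigotimes_j\ket{u_j^\perp}$, and $\bar x$ is the complement of $x$.
\end{corollary}

The Greenberger--Horne--Zeilinger (GHZ) state has $E_g^2=C_f^2=\frac12$, so Theorems~2 and~3 of Ref.~\cite{Zhou} assign it the value $\frac14$. In fact it reaches $p_\tau$ in both algorithms, as a product state does.

\textit{The coherence profile in multiplexed search.}
The SKW walk uses only two entries of $f$. To see what the others are worth, we allow any walk that treats all unmarked vertices alike.

A \emph{$(D,T)$ search} has a coin of dimension $D$ and starts from $\proj{c_0}\otimes\rho$, for a fixed coin state $\ket{c_0}$. For $t=1,\dots,T$ it applies a target-independent unitary $U_t$ that commutes with all translations, and then an oracle call
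\begin{equation}\label{call}
O_{t,w}=W_t\otimes\proj w+I\otimes(I-\proj w),
\end{equation}
where $\|W_t\|\le1$. A unitary $W_t$ is a marking coin. For other $W_t$, the squared norm that is lost is the probability that a detector at $w$ fires. The walk then stops, and its position reveals $w$. The success probability is therefore
\begin{equation}\label{Pdef}
P(\rho)=1-\frac1N\sum_w\Tr\bigl[A_w(\proj{c_0}\otimes\rho)A_w^\dagger\bigr],
\end{equation}
with $A_w=O_{T,w}U_T\cdots O_{1,w}U_1$. We write $P^*_{D,T}(\rho)$ for its maximum over all $(D,T)$ searches.

Our algorithms use only \emph{phase calls}, $W_t=-I$, and \emph{checks}, $W_t=0$. Each costs one query to the usual Boolean oracle. A final position measurement counts as a check, so SKW is an $(n,\tau+1)$ search. The bound on $D$ is what makes the question meaningful, since a large clean register could simply replace $\rho$.

Let $\mathcal X_{D,T}$ be the set of vectors $x=(x_k)$ with
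\begin{equation}\label{region}
0\le x_k\le\min\Bigl(1,\frac{4T^2}N\Bigr),\qquad
\sum_kx_k^2\le\frac{4DT^2}N .
\end{equation}

\begin{theorem}\label{t2}
Let $D,T\ge1$.

(i) For every $(D,T)$ search there is an $x\in\mathcal X_{D,T}$ such that $P(\rho)=\sum_kf_kx_k$ for all $\rho$.

(ii) For every $x\in\mathcal X_{D,T}$ there is a $(D,46T)$ search such that $P(\rho)\ge\sum_kf_kx_k$ for all $\rho$.

Consequently,
\begin{equation}\label{sandwich}
P^*_{D,T}(\rho)\le\max_{x\in\mathcal X_{D,T}}\sum_kf_kx_k\le P^*_{D,46T}(\rho).
\end{equation}
\end{theorem}

The search in part (ii) is summarized in Algo.~\ref{alg}. It splits the Fourier modes into bands and amplifies a small group of modes inside each band. One oracle serves all bands at once, and a band containing a fraction $\beta$ of the modes receives a fraction $\beta$ of the calls. Amplification in that band is also faster by a factor $1/\sqrt\beta$. The costs of different groups therefore add in quadrature, which produces the Euclidean constraint in Eq.~\eqref{region}.

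\begin{algorithm}[H]
\caption{Multiplexed search for $x\in\mathcal X_{D,T}$}\label{alg}
\begin{itemize}
\item[1.] Let $T'$ be the least power of two with $T'\ge\sqrt{32}\,T$. If $T'\ge N$, set $T'=N$ and go to step 6.
\item[2.] For each mode with $x_k>T'/N$, round $1/x_k$ down to a power of two $K$. Collect modes with equal $K$ into groups of $K$. Embed each group in a band of $N^2/(T'^2K)$ modes, and distribute the bands among the $D$ coin states.
\item[3.] With $T'$ phase calls, rotate the uniform superposition of each group onto that of its band.
\item[4.] With $T'$ checks, test for the uniform superpositions of all bands.
\item[5.] Reverse step 3.
\item[6.] With $T'$ checks, scan $T'$ bands of equal size.
\end{itemize}
\end{algorithm}

The Cauchy--Schwarz inequality and the choice $x=f/\|f\|_2$ give the answer at the query budget of SKW.

\begin{corollary}\label{c2}
For every $\rho$, $D$ and $T$,
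\begin{equation}
P^*_{D,T}(\rho)\le2T\sqrt{D/N}\,\|f\|_2 .
\end{equation}
A search with $D=1$ and $46\lceil\sqrt N/2\rceil$ calls succeeds with probability at least $\|f\|_2$.
\end{corollary}

A classical search succeeds with probability $T/N$. For bounded $D$, the largest factor by which a walk can beat this is thus $\Theta(\sqrt N\|f\|_2)$. By Eq.~\eqref{rms}, the advantage is set by the root mean square of the translation correlators. Since $\|f\|_2\ge(f_c+\bar f_c)/\sqrt2$, the new search is never worse than Eq.~\eqref{law} at leading order, and it can be exponentially better.

\textit{Exact constants for flat profiles.}
Let $\Lambda$ be the least concave majorant of $\sin^2u$ on $[0,\pi/2]$, extended by $\Lambda=1$ for larger $u$. Explicitly, let $u_*\approx1.166$ solve $\tan u_*=2u_*$. Then $\Lambda(u)=u\sin^2u_*/u_*$ for $u\le u_*$, and $\Lambda(u)=\sin^2u$ for $u_*\le u\le\pi/2$. The same $u_*$ governs restarted Grover search~\cite{BBHT}.

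\begin{theorem}\label{t3}
Let $f$ be supported on exactly $K=DJ$ modes, with $J\le N/8$ an integer, and put $\theta=\arcsin\sqrt{J/N}$. The least number $T_1$ of calls that gives certain success satisfies
\begin{equation}\label{certain}
\frac{\pi J}{4\theta}\le T_1<\frac{\pi J}{4\theta}+\frac{3J}2 .
\end{equation}
If $f$ is uniform on its support, then for every $T$,
\begin{equation}\label{curve}
0\le\Lambda\Bigl(\frac{2T\theta}J\Bigr)-P^*_{D,T}(\rho)\le3\theta+\frac1J .
\end{equation}
\end{theorem}

For $J\ll N$ this gives $T_1\simeq\frac\pi4\sqrt{NK/D}$. The case $K=D=1$ is the familiar optimum~\cite{Zalka}. For $1\ll J\ll N$, the optimal success probability is $\Lambda(2T\sqrt{D/(NK)})+o(1)$. Every stabilizer state has a flat profile, on a number of modes that is a power of two.

\medskip
\noindent\textbf{Relationships among the algorithms --}
Preprocessing only changes the basis in which $f$ is taken. Corollary~\ref{c2} therefore gives the optimum in each setting of Ref.~\cite{Zhou}. For bounded $D$ and a suitable budget $\Theta(\sqrt N)$, it is, up to constant factors,
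\begin{equation}
\|f\|_2,\qquad 2^{-S_2/2},\qquad\Bigl(\sum_x\rho_{xx}^2\Bigr)^{1/2}
\end{equation}
for no preprocessing, local unitaries, and Pauli and Hadamard gates, respectively. Here $S_2$ is the R\'enyi-2 entropy of the measurement outcomes, minimized over product bases. For pure states it is a known entanglement measure~\cite{RIU}, and
\begin{equation}
1-E_g^2\le2^{-S_2/2}\le(1-E_g^2)^{1/2}.
\end{equation}
Both inequalities follow from $\|f\|_\infty\le\|f\|_2\le\|f\|_\infty^{1/2}$, and both also hold for the third quantity with $C_f$ in place of $E_g$. Three examples show the size of the gain.

First, take $r$ Bell pairs and $n-2r$ unentangled qubits. Then $1-E_g^2=2^{-r}$, and SKW-2 succeeds with probability at most $2^{-r}+O(n/N)$. Local unitaries can make $f$ flat on $2^r$ modes, so multiplexed search achieves $2^{-r/2}$. For $r=n/2$, SKW-2 has no advantage over classical search. In contrast, Theorem~\ref{t3} finds the target with certainty in about $\frac\pi4N^{3/4}$ calls.

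Second, let each qubit of $\ket\eta$ suffer a phase flip with probability $\epsilon<\frac12$. SKW succeeds with probability of order $(1-\epsilon)^n$, and loses its advantage at $\epsilon=1-1/\sqrt2$. Multiplexed search achieves $[\epsilon^2+(1-\epsilon)^2]^{n/2}$. This is exponentially larger than the classical $\Theta(N^{-1/2})$ for every fixed $\epsilon<\frac12$.

Third, for the $W$ state, SKW-3 succeeds with probability about $1/(2n)$. With the same preprocessing and the same coin dimension $D=n$, Theorem~\ref{t3} gives certain success in fewer than $\frac\pi4\sqrt N+\frac32$ calls.

\medskip
\noindent\textbf{Discussions --}
The coherence fraction describes one particular walk, and even there it has a partner $\bar f_c$. The search advantage available in a state is fixed by its whole coherence profile, through Eq.~\eqref{sandwich}. To our knowledge, neither this characterization nor the algorithm behind it has appeared before.

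These results count oracle calls. The algorithm must be tuned to the profile. It can be built from coin operations and moves along edges (Sec.~\ref{local}), but an unstructured profile may require exponentially many moves per call. The arbitrary state preparation of Ref.~\cite{Zhou} has a similar gate cost. The limits we prove apply to the model of Eq.~\eqref{Pdef}, in which the register is never reset.

We have not optimized the factor 46. The exact constants for profiles that are not flat remain open, as does the best tradeoff between oracle calls and moves.

\clearpage
\onecolumngrid
\begin{center}\large\textbf{--- Supplementary Material ---}\end{center}

\section{Proof of Theorem 1}

All implied constants are absolute.

\textit{Reduction to a scalar estimate.}
Put $z_j=\cos\omega_j=1-2j/n$ and $\mu_j=\binom nj/N$, with $\mu_j=0$ for $j\notin[0,n]$. On $\mathbb C^n\otimes\ket{\chi_k}$, the operator $V$ acts as $\operatorname{diag}((-1)^{k_d})\,\mathcal G$. Let $j=|k|$. If $j=0$ or $j=n$, then $\ket{S^c}$ is an eigenvector with eigenvalue $1$ or $-1$. Otherwise it is an equal-weight superposition of two eigenvectors with eigenvalues $e^{\pm i\omega_j}$~\cite{MR}. Hence
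\begin{equation}
\ket{\Gamma_w}=\sum_\lambda\sqrt{m_\lambda}\,\ket{u_\lambda},\qquad V\ket{u_\lambda}=\lambda\ket{u_\lambda},
\end{equation}
with orthonormal $\ket{u_\lambda}$, where $m_{\pm1}=1/N$ and $m_\lambda=\mu_j/2$ for $\lambda=e^{\pm i\omega_j}$, $0<j<n$. By Eq.~\eqref{Vw}, the span $\mathcal C_w$ of the $\ket{u_\lambda}$ is invariant under $V_w$, and $V_w=V$ on $\mathcal C_w^\perp$. We can thus write
\begin{equation}
V_w^{-t}\ket{\Gamma_w}=q_t(V)\ket{\Gamma_w},\qquad
q_t(\lambda)=\bra{u_\lambda}V_w^{-t}\ket{\Gamma_w}/\sqrt{m_\lambda},
\end{equation}
and $q_t$ does not depend on $w$. The matrices $V$ and $V_w$ are real and anticommute with $I\otimes Z^{\otimes n}$. It follows that $|q_t(\lambda)|=|q_t(\bar\lambda)|=|q_t(-\lambda)|$.

The vectors of $\mathcal C_w$ are polynomials in $V$ applied to $\ket{\Gamma_w}$. They are therefore fixed by the coordinate permutations about $w$, acting on coin and position together. In particular, their coin state at $w$ is a multiple of $\ket{S^c}$. So $\ket c\ket w\in\mathcal C_w^\perp$ whenever $\ket c\perp\ket{S^c}$. Since $\ket{u_1}=\ket{S^c}\ket\eta$, we also get $|q_t(\pm1)|^2=Np_t$, and hence $p_t\le\frac12$.

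Now $P_t(\varrho)=\Tr M_t\varrho$, where
\begin{equation}\label{Mt}
M_t=\frac1N\sum_wV_w^{-t}(I\otimes\proj w)V_w^t
=\frac1N\,q_t(V)\bigl(\proj{S^c}\otimes I\bigr)q_t(V)^\dagger
+\frac1N\,V^{-t}\bigl((I-\proj{S^c})\otimes I\bigr)V^t .
\end{equation}
The second term has norm at most $1/N$. It is absent if success is defined by projection onto $\ket{\Gamma_w}$, as in Ref.~\cite{Zhou}, so the theorem covers both conventions. The first term is block diagonal in $k$. Its blocks $0^n$ and $1^n$ add up to $p_t\mathcal P$, and every other block has norm $|q_t(e^{i\omega_{|k|}})|^2/N$. It remains to prove
\begin{equation}\label{goal}
|\bra{\Gamma_w}V_w^t\ket{u_\lambda}|^2=O(n\,m_\lambda)\qquad\text{for }\lambda=e^{i\omega_j},\quad1\le j\le n/2 .
\end{equation}
This is trivial if $\mu_j\ge1/(4n)$. Assume from now on that $\mu_j<1/(4n)$. The largest $\mu_i$ is at least $1/(n+1)$, so $j+1\le n/2$. We will show that $\ket{u_\lambda}$ is close to an eigenvector of $V_w$.

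\textit{A nearby eigenvalue.}
Let $g(y)=\sum_{i\ne j}\mu_i/(y-z_i)$ and $\gamma=g(z_j)$. We have $\mu_{j+r}\ge\mu_{j-r}$ for all $r\ge1$, and $\sum_{i\le j}\mu_i\le(j+1)\mu_j\le\frac18$. Therefore
\begin{equation}\label{gamma}
\gamma=\frac n2\sum_{r=1}^n\frac{\mu_{j+r}-\mu_{j-r}}r\ge\frac12\sum_{r=1}^n(\mu_{j+r}-\mu_{j-r})\ge\frac38 .
\end{equation}
The function $\sum_i\mu_i/(y-z_i)$ has a zero $y\in(z_{j+1},z_j)$. Since $g$ decreases on $(z_{j+1},z_j]$,
\begin{equation}\label{delta}
\delta:=z_j-y=\frac{\mu_j}{g(y)}\le\frac{\mu_j}\gamma\le\frac2{3n}.
\end{equation}
In particular $|y-z_i|\ge\frac23|z_j-z_i|$ for $i\ne j$. Write $y=\cos\varphi$ with $\omega_j<\varphi<\pi/2$, and put $\zeta=e^{i\varphi}$. Then
\begin{equation}\label{gap}
|\zeta-\lambda|\le\varphi-\omega_j\le\frac\delta{\sin\omega_j}\le\frac{\mu_j}{\gamma\sin\omega_j}.
\end{equation}

Let $\ket{v_0}=(\zeta-V)^{-1}V\ket{\Gamma_w}$, with the inverse taken on $\mathcal C_w$. Pairing conjugate eigenvalues gives
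\begin{equation}
1+2\langle\Gamma_w|v_0\rangle=\sum_\nu m_\nu\frac{\zeta+\nu}{\zeta-\nu}=i\sin\varphi\sum_{l=0}^n\frac{\mu_l}{y-z_l}=0 .
\end{equation}
By Eq.~\eqref{Vw}, this implies $V_w\ket{v_0}=\zeta\ket{v_0}$. Rescale $\ket{v_0}$ to $\ket v=\ket{u_\lambda}+\ket\xi$ with $\ket\xi\perp\ket{u_\lambda}$. Then
\begin{equation}\label{xi}
\|\xi\|^2=\frac{|\zeta-\lambda|^2}{m_\lambda}\,\Sigma\le\frac{4m_\lambda\Sigma}{\gamma^2\sin^2\omega_j},\qquad
\Sigma:=\sum_{\nu\ne\lambda}\frac{m_\nu}{|\zeta-\nu|^2}.
\end{equation}
From $V_w^t\ket{u_\lambda}=\zeta^t\ket v-V_w^t\ket\xi$ we obtain $|\bra{\Gamma_w}V_w^t\ket{u_\lambda}|\le\sqrt{m_\lambda}+2\|\xi\|$ for every $t$. So Eq.~\eqref{goal} follows once we show that $\Sigma=O(n\gamma^2\sin^2\omega_j)$.

\textit{The bound on $\Sigma$.}
Note that $\sin^2\omega_j=4j(n-j)/n^2\ge2/n$. The term $\nu=\bar\lambda$ of $\Sigma$ is at most $m_\lambda/(4\sin^2\omega_j)\le1$. The eigenvalues with real part $z_i$, $i\ne j$, together contribute $\mu_i(1-z_iy)/[2(z_i-y)^2]$. We have $1-z_iy\le1-y^2+|z_i-y|$, and $1-y^2\le\sin^2\omega_j+2\delta\le2\sin^2\omega_j$. Hence
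\begin{equation}
\Sigma=O\bigl(1+a_1+a_2\sin^2\omega_j\bigr),\qquad a_p:=\sum_{i\ne j}\frac{\mu_i}{|z_i-z_j|^p}.
\end{equation}
Using Eq.~\eqref{gamma} and $\mu_{j-r}\le\mu_j$,
\begin{equation}
a_2=\frac{n^2}4\sum_{r\ge1}\frac{(\mu_{j+r}-\mu_{j-r})+2\mu_{j-r}}{r^2}\le\frac{n\gamma}2+\frac{\pi^2n^2\mu_j}{12}=O(n\gamma^2).
\end{equation}
If $j\ge n/4$, then $\sin^2\omega_j\ge\frac34$, and $a_1\le\sqrt{a_2}$ suffices. If $j<n/4$, the terms $i\ge3n/8$ contribute at most $4$ to $a_1$. The remaining terms contribute at most $\frac n2\cdot\frac{16}n=8$, by Chebyshev's inequality for the binomial distribution. Thus $a_1\le12$. In both cases $\Sigma=O(n\gamma^2\sin^2\omega_j)$, which proves the error bound.

\textit{Optimality of the order.}
Take $j=1$ and $n$ large. Then $g(y)\le\frac32a_1\le18$, so $\delta\ge\mu_1/18$. Also $\sin\varphi=O(n^{-1/2})$, so $|\zeta-\lambda|\ge2\delta/(\pi\sin\varphi)=\Omega(\mu_1\sqrt n)$. Since $\langle\Gamma_w|v_0\rangle=-\frac12$,
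\begin{equation}
|\langle\Gamma_w|v\rangle|=\frac{|\zeta-\lambda|}{2\sqrt{m_\lambda}}=\Omega(\sqrt{n\,m_\lambda}).
\end{equation}
By Eq.~\eqref{Vw}, every $\zeta$-eigenvector of $V_w$ in $\mathcal C_w$ is a multiple of $\ket v$. The time average of $\zeta^{-t}\bra{\Gamma_w}V_w^t\ket{u_\lambda}$ therefore converges to $\langle\Gamma_w|v\rangle/\|v\|^2$, and $\|v\|\to1$ as $n\to\infty$. So $|q_t(\lambda)|^2=\Omega(n)$ for some $t$. By Eq.~\eqref{Mt}, some state in a block with $|k|=1$ then succeeds with probability $\Omega(n/N)$, although it is orthogonal to $\mathcal P$. \hfill$\square$

\section{Proof of Theorem 2}

The operators $A_w$ are translates of each other. Averaging over $w$ in Eq.~\eqref{Pdef} therefore removes all off-diagonal elements of $\rho$ in the Fourier basis:
\begin{equation}\label{xk}
P(\rho)=\sum_kf_kx_k,\qquad x_k=1-\bigl\|A_0\ket{c_0}\ket{\chi_k}\bigr\|^2 .
\end{equation}
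We may thus fix $w=0^n$. The marked vertex is then the uniform superposition of all modes, $\ket w=N^{-1/2}\sum_k\ket{\chi_k}$.

\subsection{The limit on all searches}

We use the hybrid method~\cite{BBBV}, once for vectors and once for operators. Give each call its own flag qubit in the state $\ket0$. Dilate $W_t$ to a unitary $\tilde W_t$ on the coin and that flag, with $\bra0\tilde W_t\ket0=W_t$. Let $\tilde O_t$ be the resulting unitary call, and let $\Pi$ project the position onto $w$. Then
\begin{equation}\label{supp}
\tilde O_t-I=(\tilde O_t-I)\Pi=\Pi(\tilde O_t-I).
\end{equation}
Success is the event that some flag ends in $\ket1$.

Call the circuit with all $\tilde O_t$ omitted the \emph{free} circuit. It never raises a flag. At each time it maps the input $\ket{c_0}\ket{\chi_k}$ to $\ket{c_{t,k}}\ket{\chi_k}$ for some coin state $\ket{c_{t,k}}$, and this state has weight exactly $1/N$ at $w$.

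On the input $\ket{c_0}\ket{\chi_k}$, each call adds at most $2/\sqrt N$ to the distance between the real and free states. Hence $\sqrt{x_k}\le2T/\sqrt N$.

Next take as input the positive operator $\sigma=\sum_kx_k\proj{c_0}\otimes\proj{\chi_k}$, with all flags in $\ket0$. Let $\sigma_t$ be its free evolution just before call $t$. In this paragraph, operator norms are Schatten norms. The operator $\Pi\sigma_t$ has rank at most $D$, and $\|\Pi\sigma_t\|_2^2=\Tr\Pi\sigma_t^2=\|x\|_2^2/N$. By Eq.~\eqref{supp},
\begin{equation}
\bigl\|\tilde O_t\sigma_t\tilde O_t^\dagger-\sigma_t\bigr\|_1=\bigl\|[\tilde O_t-I,\sigma_t]\bigr\|_1\le4\|\Pi\sigma_t\|_1\le4\sqrt{D/N}\,\|x\|_2 .
\end{equation}
The real output has weight $\sum_kx_k^2$ on success, and the free output has weight zero. The two outputs have equal trace, so this difference is at most half the trace norm of their difference. Summing over the calls gives $\|x\|_2^2\le2T\sqrt{D/N}\,\|x\|_2$. This proves part (i).

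\subsection{Two lemmas}

For a set $B$ of modes, let $\ket B=|B|^{-1/2}\sum_{k\in B}\ket{\chi_k}$. An \emph{$m$-word of type $\alpha\in\{1,2\}$ on $B$} is an operator on the span of these modes of the form
\begin{equation}
\Delta_mR_B\Delta_{m-1}\cdots\Delta_1R_B\Delta_0,\qquad R_B=I-\alpha\proj B,
\end{equation}
where the $\Delta_i$ are unitaries diagonal in the Fourier basis. An $m$-word on the set of all modes costs $m$ checks if $\alpha=1$, and $m$ phase calls if $\alpha=2$. Different $m$-words of the same type can be run in the $D$ coin states with the same $m$ calls, because coin-dependent diagonal unitaries commute with translations.

The first lemma is the multiplexing step. Its binary tree is similar to the tree of Walsh codes used to share a radio channel among users with different rates~\cite{OVSF}.

\begin{lemma}\label{mux}
Let $T'\le N$ be a power of two. Partition the modes into bands $B$ whose sizes are powers of two and at least $N/T'$. On each band take a $(|B|T'/N)$-word of type $\alpha$. Then the direct sum of these words is a $T'$-word of type $\alpha$ on the set of all modes.
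\end{lemma}

\begin{proof}
Let $B_0,B_1$ be disjoint and of equal size, and let $B=B_0\cup B_1$. Let $\Delta$ act as $+1$ on $B_0$ and $-1$ on $B_1$. The vectors $\ket B$ and $\Delta\ket B$ form an orthonormal basis of the span of $\ket{B_0}$ and $\ket{B_1}$. Hence
\begin{equation}
R_{B_0}\oplus R_{B_1}=R_B\,\Delta R_B\,\Delta .
\end{equation}
So the direct sum of $m$-words on $B_0$ and $B_1$ is a $2m$-word on $B$. As long as there are at least two bands, the number of smallest bands is even. Merge two of them and repeat.
\end{proof}

The second lemma is exact amplitude amplification with a fixed oracle phase. Results of this kind are known~\cite{RJS}. We prove the form that we need.

\begin{lemma}\label{exact}
Let $\emptyset\ne G\subset B$ with $\sin\theta=\sqrt{|G|/|B|}\le\frac12$.

(a) If $2r\theta\le\pi/2$, some $r$-word $\mathcal W$ of type 2 on $B$ has $|\bra B\mathcal W\ket G|=\sin[(2r+1)\theta]$.

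(b) If $m\ge m_0:=\lceil\pi/(4\theta)-\frac12\rceil$, some $m$-word of type 2 on $B$ maps $\ket G$ to $\ket B$, up to a phase.

In both cases each diagonal factor can be taken to be a single phase on $G$ and the identity elsewhere.
\end{lemma}

\begin{proof}
Put $\ket h=\ket{B\setminus G}$, so that $\ket B=\sin\theta\ket G+\cos\theta\ket h$. Consider a state $\cos a\ket G+e^{i\psi}\sin a\ket h$ with $0\le a\le\pi/2$. The diagonal factors let us choose $\psi$ freely. After $R_B$, the amplitude of $\ket G$ is $\cos a\cos2\theta-e^{i\psi}\sin a\sin2\theta$. As $\psi$ varies, its modulus takes every value between $|\cos(a+2\theta)|$ and $\cos(a-2\theta)$.

Choosing $\psi=0$ at each step gives $a=2r\theta$ after $r$ steps, which proves (a). After $m_0-1$ such steps, $\pi/2-3\theta\le a<\pi/2-\theta$. Then $|\cos(a+2\theta)|\le\sin\theta\le\cos(a-2\theta)$, where we used $\theta\le\pi/6$. One more step can therefore produce the modulus $\sin\theta$, and a final phase gives $\ket B$. Further factors $R_B$ only change its sign.
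\end{proof}

\subsection{The multiplexed search}

\textit{The scan.} Apply Lemma~\ref{mux} with $\alpha=1$ to $T'$ bands of equal size, each carrying the word $R_B$. This uses $T'$ checks and detects each mode with probability $T'/N$. If $T'\ge N$ in step 1 of Algo.~\ref{alg}, a scan with $N$ checks succeeds with certainty. Assume from now on that $T'<N$.

\textit{The bands.} Call a mode \emph{heavy} if $x_k>T'/N$. Assign to it the power of two $K$ with $K\le1/x_k<2K$. Let $n_K$ be the number of heavy modes assigned $K$, and divide them into $\lceil n_K/K\rceil$ groups of at most $K$ modes. For such a group put
\begin{equation}
m=\frac N{T'K},\qquad L=Km^2=\frac{N^2}{T'^2K}.
\end{equation}
Both are powers of two, and $m\ge2$ because $K<N/T'$. Moreover $L=mN/T'$.

Since $1/K<2x_k\le8T^2/N$ and $T'^2\ge32T^2$, each $L$ is at most $N/4$. The sum of $1/K$ over the distinct values of $K$ that occur is less than $4\max_kx_k$. Hence
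\begin{equation}
\sum_{\text{groups}}\frac LN\le\frac N{T'^2}\sum_{K:\,n_K>0}\Bigl(\frac{n_K}{K^2}+\frac1K\Bigr)
\le\frac N{T'^2}\Bigl(4\|x\|_2^2+4\max_kx_k\Bigr)
\le\frac{16(D+1)T^2}{T'^2}\le D .
\end{equation}
Assign the groups to $D$ orthonormal coin states, one of which is $\ket{c_0}$, in order of decreasing $L$. Move to the next coin state when the sizes add up to $N$. The sizes are powers of two, so no coin state is overfilled. The search begins with a translation-invariant unitary that sends each heavy mode to the coin state of its group. All other modes stay in $\ket{c_0}$.

Within each coin state, extend the groups to disjoint bands $B$ of the prescribed sizes $L$. Inside each band, pad the group to a set $G_B$ of exactly $K$ modes. Divide the remaining modes of that coin state into bands of size $N/T'$, and put $G_B=B$ for these. Every band now has $|G_B|\le N/T'$.

\textit{The run.} A band of the first kind has $\sin\theta=1/m$, so $m\ge m_0$. Lemma~\ref{exact}(b) gives an $m$-word that maps $\ket{G_B}$ to $\ket B$ up to a phase. On a band of the second kind, the $1$-word $R_B$ does the same. By Lemma~\ref{mux}, the direct sum $\mathcal W$ of these words over all bands and coin states costs $T'$ phase calls. So does $\mathcal W^\dagger$.

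For $\alpha=1$, every power of $R_B$ equals $I-\proj B$. Lemma~\ref{mux} thus implements $I-\sum_B\proj B$ with $T'$ checks. Here and below each vector includes the coin state of its band. If the detector has not fired, steps 3--5 have applied
\begin{equation}
\mathcal W^\dagger\Bigl(I-\sum_B\proj B\Bigr)\mathcal W=I-\sum_B\proj{G_B}.
\end{equation}
An input mode lying in some $G_B$ is therefore detected with probability $1/|G_B|$. This is $1/K\ge x_k$ for a heavy mode, and at least $T'/N\ge x_k$ for any other. An input mode outside all $G_B$ is not heavy and is left unchanged. The final scan detects it with probability $T'/N\ge x_k$.

The total number of calls is $4T'<8\sqrt{32}\,T<46T$. Together with Eq.~\eqref{xk}, this proves part (ii). \hfill$\square$

\section{Proof of Theorem 3}

\textit{The limit on all searches.}
For two $K$-dimensional subspaces, let $d(\mathcal A,\mathcal B)$ be the sum of their principal angles, each taken in $[0,\pi/2]$. We use the theorem that every symmetric gauge function of the principal angles, and in particular their sum, is a unitarily invariant metric~\cite{QZL} (see also Ref.~\cite{Neretin}).

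Use the dilated circuit of the previous section. Let $\mathcal A$ be spanned by the inputs $\ket{c_0}\ket{\chi_k}$ with $f_k>0$, and let $\mathcal A_t$ be its free evolution just before call $t$. Choose an orthonormal basis $\ket{e_i}$ of $\mathcal A_t$ that diagonalizes the compression of $\Pi$ to $\mathcal A_t$, with eigenvalues $y_i$. At most $D$ of them are nonzero, and their sum is $K/N=DJ/N$.

The vectors $(I-\Pi)\ket{e_i}$ are mutually orthogonal. Let $\mathcal B\subset\ker\Pi$ be a $K$-dimensional subspace that contains them. Its principal angles with $\mathcal A_t$ are $\arcsin\sqrt{y_i}$. The call $\tilde O_t$ fixes $\mathcal B$, so
\begin{equation}\label{step}
d(\tilde O_t\mathcal A_t,\mathcal A_t)\le2\,d(\mathcal A_t,\mathcal B)=2\sum_i\arcsin\sqrt{y_i}\le2D\theta .
\end{equation}
The last inequality holds because $\arcsin\sqrt y$ lies below its tangent at $y=J/N$ on all of $[0,1]$. Indeed, the function is concave on $[0,\frac12]$ and convex on $[\frac12,1]$. At $y=1$ the tangent has the value $\theta+\frac12\cot\theta$, which exceeds $\pi/2$ when $\sin^2\theta\le\frac18$.

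Let $\vartheta_1,\dots,\vartheta_K$ be the principal angles between the real and free images of $\mathcal A$ at the end of the circuit. Equation~\eqref{step} and the triangle inequality give $\sum_i\vartheta_i\le2TD\theta$. The success subspace is orthogonal to the free image. Since $\Lambda$ is concave and nondecreasing,
\begin{equation}
\frac1K\sum_{k:\,f_k>0}x_k\le\frac1K\sum_i\sin^2\vartheta_i\le\Lambda\Bigl(\frac{2T\theta}J\Bigr).
\end{equation}
This is the first inequality of Eq.~\eqref{curve}. Certain success requires $x_k=1$ on the support of $f$, and hence $2T\theta/J\ge\pi/2$. This is the first inequality of Eq.~\eqref{certain}.

\textit{The matching search.}
Send $J$ modes of the support to each coin state. Fix one coin state, let $G$ be its $J$ modes, and let $B$ be the set of all modes. Let $Y$ multiply the modes of $G$ by the $J$ distinct $J$th roots of unity and fix all others. The vectors $\ket{g_r}=Y^{-r}\ket G$, $0\le r<J$, form an orthonormal basis of the span of the modes in $G$.

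One \emph{round} consists of a word from Lemma~\ref{exact}, a check, and $Y$. All coin states run their rounds together. A vector in the span of the modes in $G$ that is orthogonal to $\ket G$ is also orthogonal to $\ket B$. On such a vector the word acts as a phase and the check acts trivially. The input $\ket{g_r}$ therefore passes the first $r$ rounds undetected, and enters the next round as $\ket G$ up to a phase.

With the word of Lemma~\ref{exact}(b), $J$ rounds detect every $\ket{g_r}$, and hence every input in their span. They use $J(m_0+1)<\pi J/(4\theta)+3J/2$ calls. This completes Eq.~\eqref{certain}.

For Eq.~\eqref{curve}, put
\begin{equation}
u=\frac{2T\theta}J,\qquad\vartheta=\min\{\pi/2,\max\{u,u_*\}\},\qquad q=\Bigl\lfloor\frac\vartheta{2\theta}\Bigr\rfloor\ge1 .
\end{equation}
Use Lemma~\ref{exact}(a) with $r=q-1$. A round then costs $q$ calls and detects $\ket G$ with probability $\sin^2[(2q-1)\theta]\ge\sin^2\vartheta-3\theta$. Run $\min\{J,\lfloor T/q\rfloor\}$ rounds, and note that $T/q\ge Ju/\vartheta$. For a flat profile, Eq.~\eqref{xk} is the normalized trace of the success operator over $\mathcal A$, which we may evaluate in the bases $\ket{g_r}$. This gives
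\begin{equation}
P\ge\min\{1,u/\vartheta\}\sin^2\vartheta-\frac1J-3\theta=\Lambda(u)-\frac1J-3\theta .
\end{equation}
\hfill$\square$

\section{Implementation by moves along edges}\label{local}

The searches above use two kinds of target-independent unitary. The first is diagonal in the basis $\ket c\ket{\chi_k}$. The second sorts modes into coin states. It can be taken to be a $k$-dependent cyclic shift of the coin, which becomes diagonal after a Fourier transform of the coin.

Expanding the phases of a diagonal unitary in the characters $(-1)^{k\cdot y}$ writes it as $\prod_y\exp(iH_y\otimes X^y)$, where each $H_y$ is Hermitian and acts on the coin. Add one coin qubit in the state $\ket+$. Conjugate the coin operation $\exp(iH_y\otimes\sigma_x)$ by the translation $X^y$ controlled on this qubit. The result is $\exp(iH_y\otimes\sigma_x\otimes X^y)$, which applies the desired factor and returns the qubit to $\ket+$.

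Each controlled translation consists of $|y|$ coin-controlled moves along edges. The searches can therefore be run as nearest-neighbor walks with coin dimension $2D$ and no additional oracle calls.

\end{document}
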